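\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{rem}{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\haar}{\mathrm{m}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Pseudo-amenable groups are amenable]
{Pseudo-amenable locally compact groups are amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}


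\begin{abstract}
We show that for every non-amenable locally compact group there is a constant $c>0$ such that, for every $n$, some set of $n$ left translations multiplies the Haar measure of each compact set by at least $cn$. Thus the pseudo-amenable groups of Dales and Polyakov are amenable. This strengthens a combinatorial characterisation of amenability due to Pham, and answers one of his two questions about it. We answer the other for all extensions of a non-amenable group by a non-amenable group. The proof also determines, for every $p\ne2$, the smallest possible order of the norm of a sum of $n$ translations on $L^p$.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent The amenability of a locally compact group $G$ can be read off from the way in which translates of compact sets overlap. Let $\haar$ be the left Haar measure of $G$. By the theorem of F{\o}lner \cite{Folner} and Namioka \cite{Nam}, if $G$ is amenable, then for each finite set $F\subseteq G$ and each $\varepsilon>0$ there is a compact set $C$ with
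\begin{equation}\label{Folner}
\haar(FC)<(1+\varepsilon)\,\haar(C)\,.
\end{equation}
In any group, on the other hand, $\haar(FC)\le\abs{F}\haar(C)$. It is natural to ask how small an improvement on this trivial bound is enough to force amenability. The following two conditions make the question precise.
\begin{itemize}
\item[(PA)] For each $\varepsilon>0$, every sufficiently large finite set $F\subseteq G$ admits a compact set $C\subseteq G$ with $\haar(FC)<\varepsilon\abs{F}\haar(C)$.
\item[(WPA)] For some $\varepsilon_0\in(0,1)$, every sufficiently large finite set $F\subseteq G$ admits a compact set $C\subseteq G$ with $\haar(FC)<\varepsilon_0\abs{F}\haar(C)$.
\end{itemize}
Here ``large'' refers to cardinality. Groups that satisfy (PA) are called \emph{pseudo-amenable}. They were introduced, in the discrete case, by Dales and Polyakov \cite{DP} in their work on the injectivity of $L^p(G)$, where it is shown that they have no non-abelian free subgroups. Vuji\v{c}i\'{c} \cite{Vujicic} later gave functional characterisations of pseudo-amenability and proved permanence properties for it.

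The closest earlier result is due to Pham \cite[Theorem 5.1]{Pham}. He proved that $G$ is amenable provided that there are $\varepsilon_0\in(0,1)$ and $n_0\in\naturals$ for which each finite set $F$ admits a compact set $C$ with
\begin{equation}\label{hereditary}
\haar(EC)<\varepsilon_0\abs{E}\haar(C)\qquad(E\subseteq F,\ \abs{E}\ge n_0)\,.
\end{equation}
In this hypothesis a single $C$ has to serve for all the $n_0$-element subsets of an arbitrarily large set $F$. Pham asked in \cite[Problem 5.10]{Pham} whether (PA), or (WPA), which concern only $E=F$, already implies amenability. Our main theorem answers the question for (PA).

\begin{thm}
For a locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ is not amenable;
\item[\rm(ii)] there is $c>0$ such that, for every $n\in\naturals$, some set $F\subseteq G$ with $\abs{F}=n$ satisfies
\[
\haar(FC)\ge c\abs{F}\haar(C)\qquad(C\subseteq G\ \text{compact})\,.
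\]
\end{itemize}
In particular, $G$ is pseudo-amenable if and only if it is amenable.
\end{thm}

\begin{rem}
For discrete groups, this says that a non-amenable group has Cayley graphs of arbitrarily large degree whose vertex expansion is proportional to the degree. This order of growth is clearly the best possible.
\end{rem}

The lower bounds previously available for all non-amenable groups come from $L^2$. If a sum of $n$ translations has norm $\lambda$ on $L^2(G)$, then these translations multiply the measure of each compact set by at least $n^2/\lambda^2$. For discrete groups, Thom \cite{Thom} found arbitrarily large sets with $\lambda\le n^{1-\delta}$, where $\delta>0$ depends on the group; see \cite{GGMT} for a study of such exponents. The operator version of Ta-Shma's bias amplification \cite{TaShma}, due to Jeronimo, Mittal, Roy and Wigderson \cite{JMRW}, leads to $\lambda\le n^{1/2+o(1)}$, and so to expansion by $n^{1-o(1)}$. That is still compatible with (PA).

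We shall work in $L^p$ with $1<p<2$ instead, and there we remove the loss completely: for every $n$, some sum of $n$ distinct translations has norm $O(n^{1/p})$ (Theorem \ref{optimal norms}). More precisely, the translations that we construct can be divided into a bounded number $D$ of classes so that, on average over the classes, the translates of any given set within one class are almost disjoint (Theorem \ref{key} and Corollary \ref{key for sets}).

The idea is to act on $G\times B$, where the finite set $B$ records enough information to keep different translates apart. At each step we pass to a smaller set $B$ along a random bipartite graph, and then translate by an element that depends on the new point of $B$. The first operation creates almost no overlaps as long as the fibres over $G$ are sparse, and non-amenability ensures that the second operation keeps them sparse. The errors are summable, so we can continue until $B$ has bounded size.

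This scheme is modelled on the zig-zag product of Reingold, Vadhan and Wigderson \cite{RVW}, on its lossless version by Capalbo, Reingold, Vadhan and Wigderson \cite{CRVW}, and on the recycling of randomness by Raz and Reingold \cite{RR}. Estimating many consecutive steps together is a feature of \cite{TaShma,JMRW}, and walks that change the graph at each step are used in \cite{HMZ}. That lossless expanders are almost isometric on sparse vectors in $\ell^p$, for $p<2$, is known from \cite{AGR,GMM}. We shall not need any result from these papers.

We do not settle the question for (WPA) in general, but we prove three things about it. First, a fixed $\varepsilon_0<1$ still characterises amenability when \eqref{hereditary} is required only of subsets $E$ of positive proportion in $F$. Secondly, (WPA) fails whenever $G$ has a closed normal subgroup $N$ such that neither $N$ nor $G/N$ is amenable; thus $G$ is amenable exactly when $G\times G$ satisfies (WPA). These results are in Theorems \ref{characterisation} and \ref{extensions}. Thirdly, our linear bound holds for all actions with a spectral gap, and in that generality $c$ cannot be taken close to $1$, or even independent of the action (Proposition \ref{actions}).

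\section{Preliminaries}\label{Preliminaries}

\noindent We write $[n]:=\set{1,\ldots,n}$, denote by $\chi_A$ the characteristic function of a set $A$, and denote by $p'$ the index conjugate to $p\in(1,\infty)$. The classes of a partition are allowed to be empty.

Let a group $\Gamma$ act by measure-preserving transformations on a measure space $(X,\haar)$; we always suppose that $X$ has a subset of finite positive measure. Set $(t\cdot f)(x):=f(t^{-1}x)$. For a finitely supported function $\nu$ on $\Gamma$, let $\norm{\nu}_{p\to p}$ be the norm of the operator $f\mapsto\sum_t\nu(t)\,t\cdot f$ on $L^p(X)$. This quantity is at most $\norm{\nu}_1$, and it is submultiplicative under convolution. The action has a \emph{spectral gap} if $\norm{\mu}_{2\to2}<1$ for some finitely supported probability measure $\mu$ on $\Gamma$.

Suppose that there is no spectral gap, and let $F\subseteq\Gamma$ be a finite set containing the identity. For a unit vector $f\in L^2(X)$, the quantity
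\[
\sum_{s,t\in F}\norm{s\cdot f-t\cdot f}_2^2=2\abs{F}^2-2\Big\Vert\sum_{t\in F}t\cdot f\Big\Vert_2^2
\]
can then be made arbitrarily small. Taking $\varphi=\abs{f}^2$, we see that
\begin{equation}\label{Reiter}
\inf\Big\{\sum_{t\in F}\norm{t\cdot\varphi-\varphi}_1\colon\ \varphi\ge0,\ \norm{\varphi}_1=1\Big\}=0\,.
\end{equation}
This gives the following standard fact.

\begin{lemma}\label{gap}
Let $N$ be a non-amenable closed normal subgroup of a locally compact group $G$. Then the action of $N$ on $(G,\haar)$ by left translations has a spectral gap.
\end{lemma}
\begin{proof}
The action of $N$ on itself has a spectral gap, for otherwise a weak-$*$ cluster point of functions given by \eqref{Reiter} would be a left-invariant mean on $L^\infty(N)$. Let $\mu$ have norm $\rho<1$ on $L^2(N)$. For a continuous, compactly supported function $f$ on $G$, and for $x\in G$, we then have
\[
\int_N\abs{(\mu*f)(yx)}^2\dd y\le\rho^2\int_N\abs{f(yx)}^2\dd y\,.
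\]
Conjugation by $x$ multiplies the Haar measure of $N$ by a constant, so the same holds with $xy$ in place of $yx$. Integrating over $G/N$ by Weil's formula, we obtain $\norm{\mu*f}_2\le\rho\norm{f}_2$.
\end{proof}

We record two elementary inequalities. First, if $\Phi\ge0$ is integrable on a measure space, then H\"older's inequality shows that
\begin{equation}\label{support}
\int\Phi^p\le L\int\Phi\qquad\text{implies}\qquad\haar\set{\Phi>0}\ge L^{-1/(p-1)}\int\Phi\,.
\end{equation}
Secondly, suppose that each of $n$ successive trials succeeds with conditional probability at most $\theta$, given the earlier trials. Then the probability of at least $j$ successes is at most
\begin{equation}\label{tail}
\binom nj\theta^j\le\left(\frac{{\rm e}\,n\theta}{j}\right)^j.
\end{equation}

\section{Almost disjoint translates}

\noindent The purpose of this section is to prove the following theorem. The essential point is that $D$ depends on neither $M$ nor $n$.

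\begin{theorem}\label{key}
Suppose that the action of $\Gamma$ on $(X,\haar)$ has a spectral gap. Let $1<p<2$ and $\varepsilon>0$. Then there is $D\in\naturals$ with the following property. For each $M\in\naturals$ and all sufficiently large $n$, there are elements $t_{r,i}\in\Gamma$, indexed by $(r,i)\in[M]\times[n]$, and a partition $I_1,\ldots,I_D$ of $[M]\times[n]$ such that
\[
\sum_{j=1}^D\Big\Vert\sum_{(r,i)\in I_j}t_{r,i}\cdot f_r\Big\Vert_p^p\le(1+\varepsilon)\,n\sum_{r=1}^M\norm{f_r}_p^p\qquad(f_1,\ldots,f_M\in L^p(X))\,.
\]
\end{theorem}

We first fix the parameters. Set $\gamma:=1/p-1/p'\in(0,1)$, choose an integer $J$ with $J\gamma\ge5$, and set
\[
\rho:=2^{-2J(2+p')-1}.
\]
By taking a convolution power, we find a finitely supported probability measure $\mu$ on $\Gamma$ with $\norm{\mu}_{2\to2}\le\rho$. Let $q$ be the cardinality of its support, choose an integer $a\ge q^{8J}\rho^{-2}$, and set
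\[
d_k:=2^k,\qquad B_k:=[a^k]\qquad(k\ge0)\,.
\]

We shall choose maps
\[
h_k\colon B_k\times[d_k]\to B_{k-1}\quad(k\ge1)\qquad\text{and}\qquad\sigma_k\colon B_k\to\Gamma\quad(k\ge0)\,.
\]
Given such maps and $l>k$, a \emph{path} from level $l$ to level $k$ is a pair $(b,\omega)$, where $b\in B_l$ and $\omega=(\omega_l,\ldots,\omega_{k+1})\in[d_l]\times\cdots\times[d_{k+1}]$. Its \emph{vertices} are defined by $b_l:=b$ and $b_{j-1}:=h_j(b_j,\omega_j)$, it \emph{ends} at $b_k$, and its \emph{label} is
\[
w(b,\omega):=\sigma_k(b_k)\,\sigma_{k+1}(b_{k+1})\cdots\sigma_{l-1}(b_{l-1})\in\Gamma\,.
\]
For paths of length $J$, we set $\Omega_k:=[d_{k+J}]\times\cdots\times[d_{k+1}]$ and $N_k:=\abs{\Omega_k}$, so that
\[
d_k^J\le N_k\le d_k^{2J}\qquad(k\ge J)\,,
\]
and we define probability measures on $\Gamma$ by
\[
\nu_{\omega,\omega'}:=\frac1{\abs{B_{k+J}}}\sum_{b\in B_{k+J}}\delta_{w(b,\omega)w(b,\omega')^{-1}}\qquad(\omega,\omega'\in\Omega_k)\,.
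\]

\begin{lemma}\label{random maps}
There are $k_1\ge J$ and a choice of the maps $h_k$ and $\sigma_k$ such that the following hold for all $k\ge k_1$:
\begin{itemize}
\item[\rm(a)] each fibre of $h_k$ has at most $6ad_k$ elements;
\item[\rm(b)] $\abs{h_k(U\times[d_k])}\ge(d_k-3a)\abs{U}$ whenever $U\subseteq B_k$ and $\abs{U}\le a^k/d_k^3$;
\item[\rm(c)] $\sum\norm{\nu_{\omega,\omega'}}_{2\to2}\le N_k^{-p'}$, where the sum is over all ordered pairs of distinct $\omega,\omega'\in\Omega_k$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose all the values of all the maps independently, those of $h_k$ uniformly in $B_{k-1}$ and those of $\sigma_k$ with law $\mu^{*k}$. By the Borel--Cantelli lemma, it is enough to show that the probabilities of failure are summable over $k\ge J$.

By \eqref{tail}, condition (a) fails with probability at most $a^{k-1}2^{-6ad_k}$, which is summable.

For (b), let $\abs{U}=u\le a^k/d_k^3$, and reveal the $d_ku$ values of $h_k$ on $U\times[d_k]$ one at a time. Each repeats an earlier value with conditional probability at most $d_ku/a^{k-1}\le a/d_k^2$. By \eqref{tail}, the probability of at least $3au$ repetitions is at most $d_k^{-3au}$. Hence (b) fails with probability at most
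\[
\sum_{u\ge1}a^{ku}2^{-3aku}\le\sum_{u\ge1}8^{-ku}\le2\cdot8^{-k}.
\]

For (c), consider two paths $(b,\omega)$ and $(b',\omega')$ from level $k+J$ to level $k$. Say that they \emph{merge} if $(b_j,\omega_j)\ne(b'_j,\omega'_j)$ and $b_{j-1}=b'_{j-1}$ for some $j$. By revealing $h_{k+J},\ldots,h_{k+1}$ in this order, we see that they merge with probability at most $Ja^{-k}$. Two distinct paths that do not merge end at different vertices. If, moreover, $b\ne b'$, then their vertices differ at every level.

Now fix distinct $\omega,\omega'\in\Omega_k$. Write $\nu:=\nu_{\omega,\omega'}$ and $Z_b:=w(b,\omega)w(b,\omega')^{-1}$. Let $\lambda_b$ be the conditional law of $Z_b$ given all the maps $h_j$, and let $\bar\nu$ be the average of $\lambda_b$ over $b\in B_{k+J}$. Suppose that $(b,\omega)$ and $(b,\omega')$ do not merge. Then the leftmost factor $\sigma_k(b_k)$ of $Z_b$ is conditionally independent of the other factors. So $\lambda_b$ is the convolution of $\mu^{*k}$ with a probability measure, and $\norm{\lambda_b}_{2\to2}\le\rho^k$. It follows that
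\[
\Exp\norm{\bar\nu}_{2\to2}\le\rho^k+Ja^{-k}.
\]

Let $b\ne b'$. With probability at least $1-4Ja^{-k}$, neither of the two paths from $b$ merges with either of the two paths from $b'$, and in that case $Z_b$ and $Z_{b'}$ are conditionally independent. Expanding the square, we obtain
\[
\Exp\abs{\nu(t)-\bar\nu(t)}^2\le a^{-k-J}+4Ja^{-k}\le5Ja^{-k}\qquad(t\in\Gamma)\,.
\]
Each of the $2J$ factors of $Z_b$ ranges over a fixed set of at most $q^{2k}$ elements. Thus $\nu$ and $\bar\nu$ are supported on a non-random set of at most $q^{4Jk}$ elements, and
\[
\Exp\norm{\nu-\bar\nu}_1\le q^{4Jk}\sqrt{5J}\,a^{-k/2}\le\sqrt{5J}\,\rho^k.
\]
Since $J\ge5$, we conclude that $\Exp\norm{\nu}_{2\to2}\le3J\rho^k$. By Markov's inequality, (c) fails with probability at most $3JN_k^{2+p'}\rho^k\le3J\,2^{-k}$.
\end{proof}

From now on, $h_k$, $\sigma_k$ and $k_1$ are as in the lemma. Let $\Ecal_k$ be the space of families $\xi=(\xi_b)_{b\in B_k}$ in $L^p(X)$, with $\norm{\xi}^p:=\sum_b\norm{\xi_b}_p^p$. Define positive operators $T_k\colon\Ecal_k\to\Ecal_{k-1}$ by
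\[
(T_k\xi)_c:=d_k^{-1/p}\,\sigma_{k-1}(c)\cdot\sum_{(b,i)\in h_k^{-1}(c)}\xi_b\qquad(c\in B_{k-1})\,.
\]
Then, for $l>k$ and $\xi\in\Ecal_l$,
\begin{equation}\label{paths}
(T_{k+1}\cdots T_l\,\xi)_c=(d_{k+1}\cdots d_l)^{-1/p}\sum w(b,\omega)\cdot\xi_b\,,
\end{equation}
where the sum is over the paths from level $l$ that end at $c\in B_k$. We measure how densely the fibres over $X$ are filled by
\[
\beta(\xi):=a^{-k/p'}\Big\Vert\sum_{b\in B_k}\xi_b\Big\Vert_p\qquad(\xi\in\Ecal_k,\ \xi\ge0)\,.
\]
The next lemma says that $T_k$ hardly increases the norm when $\beta$ is small.

\begin{lemma}\label{one step}
Let $k\ge k_1$, and let $\xi\in\Ecal_k$ with $\xi\ge0$. Then
\[
\norm{T_k\xi}\le(1+6ad_k^{-\gamma})\norm{\xi}+6ad_k^4\,\beta(\xi)\,.
\]
\end{lemma}
\begin{proof}
Write $d=d_k$ and $h=h_k$. For a non-negative vector $v\in\reals^{B_k}$, define $(Hv)_c:=\sum_{(b,i)\in h^{-1}(c)}v_b$. We \emph{claim} that
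\begin{equation}\label{scalar}
\norm{Hv}_p\le(d^{1/p}+6ad^{1/p'})\norm{v}_p+6ad^4a^{-k/p'}\sum_bv_b\,.
\end{equation}

Set $\tau:=d^3a^{-k}\sum_bv_b$. Let $u_b:=v_b$ if $v_b>\tau$, and $u_b:=0$ otherwise, so that $u$ has at most $a^k/d^3$ non-zero coordinates. For $c\in B_{k-1}$, let $y_c$ be a largest term of the sum $(Hu)_c$, and let $z_c$ be the sum of the remaining terms; both are $0$ if the sum is empty. By (a),
\[
(Hv)_c\le y_c+z_c+6ad\tau\,.
\]
The $p$th powers of all the terms of all the sums $(Hu)_c$ add up to $d\norm{u}_p^p$. In particular, $\norm{y}_p\le d^{1/p}\norm{v}_p$.

For $s>0$, we have $\set{c\colon y_c^p>s}=h(\set{b\colon u_b^p>s}\times[d])$. Applying (b) and integrating over $s$, we find that $\norm{y}_p^p\ge(d-3a)\norm{u}_p^p$. So the $p$th powers of the remaining terms add up to at most $3a\norm{u}_p^p$. By (a) and H\"older's inequality,
\[
\norm{z}_p^p\le(6ad)^{p-1}\,3a\norm{u}_p^p\,,\qquad\text{whence}\qquad\norm{z}_p\le6ad^{1/p'}\norm{v}_p\,.
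\]
Finally, the constant vector $6ad\tau$ has norm at most $6ad\tau a^{k/p}$, which is the last term of \eqref{scalar}. This proves the claim.

Now apply \eqref{scalar} to $v=(\xi_b(x))_b$ for each $x\in X$, take the norm in $L^p(X)$, and divide by $d^{1/p}$. The lemma follows because each $\sigma_{k-1}(c)$ acts isometrically.
\end{proof}

On the other hand, any $J$ consecutive steps make $\beta$ small.

\begin{lemma}\label{J steps}
Let $k\ge k_1$, and let $\xi\in\Ecal_{k+J}$ with $\xi\ge0$. Then
\[
\beta(T_{k+1}\cdots T_{k+J}\,\xi)\le2a^Jd_k^{-5}\norm{\xi}\,.
\]
\end{lemma}
\begin{proof}
Write $B=B_{k+J}$. A sum of non-negative numbers $z_\omega$, $\omega\in\Omega_k$, is at most the largest of them plus $N_k$ times the second largest. Therefore
\begin{equation}\label{second largest}
\sum_\omega z_\omega\le\Big(\sum_\omega z_\omega^{p'}\Big)^{1/p'}+N_k\Big(\sum_{\omega\ne\omega'}(z_\omega z_{\omega'})^{p'/2}\Big)^{1/p'}.
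\end{equation}
Let $g\ge0$ be a unit vector in $L^{p'}(X)$, and set $g_{b,\omega}:=w(b,\omega)^{-1}\cdot g$. Since $\varphi:=g^{p'/2}$ is a unit vector in $L^2(X)$, we have
\[
\frac1{\abs{B}}\sum_{b\in B}\int(g_{b,\omega}\,g_{b,\omega'})^{p'/2}\dd\haar=\sum_{t\in\Gamma}\nu_{\omega,\omega'}(t)\int\varphi\,(t\cdot\varphi)\dd\haar\le\norm{\nu_{\omega,\omega'}}_{2\to2}\,.
\]
Put $z_\omega=g_{b,\omega}(x)$ in \eqref{second largest}, and take the norm in $L^{p'}(B\times X)$, where $B$ carries the uniform probability measure. By (c), this gives
\[
\bigg(\frac1{\abs{B}}\sum_{b\in B}\Big\Vert\sum_\omega g_{b,\omega}\Big\Vert_{p'}^{p'}\bigg)^{1/p'}\le N_k^{1/p'}+1\le2N_k^{1/p'}.
\]
Hence, by H\"older's inequality,
\[
\int g\sum_{b,\omega}w(b,\omega)\cdot\xi_b\dd\haar=\sum_b\int\xi_b\sum_\omega g_{b,\omega}\dd\haar\le2(N_k\abs{B})^{1/p'}\norm{\xi}\,.
\]
Taking the supremum over $g$ and using \eqref{paths}, we obtain
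\[
\beta(T_{k+1}\cdots T_{k+J}\,\xi)\le2a^{J/p'}N_k^{-\gamma}\norm{\xi}\,.
\]
It remains to note that $N_k^\gamma\ge d_k^{J\gamma}\ge d_k^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The numbers $\eta_k:=6ad_k^{-\gamma}+12a^{J+1}d_k^{-1}$ are summable. Choose $k_0\ge k_1$ such that
\begin{equation}\label{choice of k0}
(1+2^{-k_0})\prod_{k>k_0}(1+\eta_k)^p\le1+\varepsilon\,,
\end{equation}
and set $D:=a^{k_0}$, so that $B_{k_0}=[D]$. For $l>k_0$, set $Q_l:=d_{k_0+1}\cdots d_l$.

Let $M$ be given. For large $n$, let $l>k_0$ be the largest integer with $d_lQ_l\le n$; we suppose that $n$ is so large that $l$ exists and $d_l\ge4M$. Set $u:=\lceil n/Q_l\rceil$. Since $n<d_{l+1}Q_{l+1}=4d_l^2Q_l$, we have
\begin{equation}\label{sizes}
Mu\le d_l^3\le a^l\qquad\text{and}\qquad n\le uQ_l\le(1+2^{-k_0})\,n\,.
\end{equation}
So we can choose pairwise disjoint sets $U_1,\ldots,U_M\subseteq B_l$, each with $u$ elements. For each $r$, there are $uQ_l$ paths from level $l$ to level $k_0$ that start in $U_r$. Select $n$ of them, and let $t_{r,1},\ldots,t_{r,n}$ be their labels. Put $(r,i)$ in $I_j$ when the corresponding path ends at $j$.

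It is enough to verify the required inequality when $f_1,\ldots,f_M\ge0$. Define $\xi^l\in\Ecal_l$ by $\xi^l_b:=f_r$ for $b\in U_r$, the other coordinates being $0$. Set
\[
\xi^{k-1}:=T_k\xi^k\quad(k_0<k\le l)\qquad\text{and}\qquad\alpha_k:=\max_{k\le j\le l}\Vert\xi^j\Vert\quad(k_0\le k\le l)\,.
\]
We \emph{claim} that
\[
\beta(\xi^k)\le2a^Jd_k^{-5}\alpha_k\qquad(k_0<k\le l)\,.
\]
If $k\le l-J$, this follows from Lemma \ref{J steps}. Otherwise $l<k+J\le2k$, and the number of non-zero coordinates of $\xi^k$ is at most $d_l^3\,d_l^{J-1}\le d_k^{2J+4}$. Since $a\ge\rho^{-2}\ge2^{2J+4+5p'}$, H\"older's inequality then gives
\[
\beta(\xi^k)\le\big(d_k^{2J+4}a^{-k}\big)^{1/p'}\Vert\xi^k\Vert\le d_k^{-5}\alpha_k\,,
\]
and the claim is proved.

By the claim and Lemma \ref{one step}, $\alpha_{k-1}\le(1+\eta_k)\alpha_k$ for $k_0<k\le l$. Moreover, $\alpha_l^p=u\sum_r\norm{f_r}_p^p$. Thus \eqref{choice of k0} and \eqref{sizes} imply that
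\[
Q_l\Vert\xi^{k_0}\Vert^p\le(1+\varepsilon)\,n\sum_{r=1}^M\norm{f_r}_p^p\,.
\]
By \eqref{paths}, we have $0\le\sum_{(r,i)\in I_j}t_{r,i}\cdot f_r\le Q_l^{1/p}\xi^{k_0}_j$ for each $j\in[D]$. The theorem follows.
\end{proof}

\section{Spectral gap vs. linear expansion}

\noindent We now turn Theorem \ref{key} into statements about sets.

\begin{corollary}\label{key for sets}
Suppose that the action of $\Gamma$ on $(X,\haar)$ has a spectral gap, and let $\varepsilon>0$. Then there is $D\in\naturals$ such that, for each $M\in\naturals$ and all sufficiently large $n$, there are elements $t_{r,i}\in\Gamma$ and a partition $I_1,\ldots,I_D$ of $[M]\times[n]$ with
\[
\sum_{j=1}^D\haar\Big(\bigcup_{(r,i)\in I_j}t_{r,i}C_r\Big)\ge(1-\varepsilon)\,n\sum_{r=1}^M\haar(C_r)
\]
for all sets $C_1,\ldots,C_M\subseteq X$ of finite measure.
\end{corollary}
\begin{proof}
Use Theorem \ref{key} with $p=3/2$ and with $\varepsilon/2$ in place of $\varepsilon$. The function
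\[
\Phi(j,x):=\sum_{(r,i)\in I_j}\chi_{t_{r,i}C_r}(x)
\]
on $[D]\times X$ satisfies $\int\Phi=n\sum_r\haar(C_r)$ and $\int\Phi^{3/2}\le(1+\varepsilon/2)\int\Phi$. Now apply \eqref{support}, noting that $(1+\varepsilon/2)^{-2}\ge1-\varepsilon$.
\end{proof}

\begin{theorem}\label{optimal norms}
Suppose that the action of $\Gamma$ on $(X,\haar)$ has a spectral gap.
\begin{itemize}
\item[\rm(i)] Let $p\in(1,\infty)\setminus\set{2}$, and set $\vartheta:=\max\set{1/p,1/p'}$. Then there is a constant $K$ such that
\[
n^\vartheta\le\inf\set{\norm{\chi_F}_{p\to p}\colon\ F\subseteq\Gamma,\ \abs{F}=n}\le Kn^\vartheta\qquad(n\in\naturals)\,.
\]
\item[\rm(ii)] There is $c>0$ such that, for every $n\in\naturals$, some $F\subseteq\Gamma$ with $\abs{F}=n$ satisfies $\haar(FC)\ge cn\,\haar(C)$ for all $C\subseteq X$ of finite measure.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Since $\norm{\chi_F}_{p\to p}=\norm{\chi_{F^{-1}}}_{p'\to p'}$, we may suppose that $p<2$. For $\nu\ge0$ and $f\ge0$, we have $(\sum_t\nu(t)\,t\cdot f)^p\ge\sum_t\nu(t)^p(t\cdot f)^p$. Hence $\norm{\nu}_p\le\norm{\nu}_{p\to p}$, and this gives the lower bound.

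Apply Theorem \ref{key} with $M=1$ and $\varepsilon=1$, and set $L:=2D^{p-1}$. Fix an integer $R\ge L^{1/(p-1)}$ such that the conclusion of that theorem holds for all integers from $R$ onwards. For any $n\in\naturals$, we obtain elements $t_1,\ldots,t_{Rn}$ such that $\nu:=\sum_i\delta_{t_i}$ satisfies
\[
\norm{\nu}_p^p\le\norm{\nu}_{p\to p}^p\le LRn=L\norm{\nu}_1\,.
\]
By \eqref{support}, the support of $\nu$ has at least $n$ elements. Let $F$ consist of $n$ of them. Then $0\le\chi_F\le\nu$, and so $\norm{\chi_F}_{p\to p}^p\le LRn$.

(ii) Take the set $F$ just constructed, with $p=3/2$, and apply \eqref{support} to $\Phi=\sum_{t\in F}\chi_{tC}$. This gives the result with $c=(LR)^{-2}$.
\end{proof}

In this generality, the constant $c$ must be allowed to be arbitrarily small, even if one asks only for infinitely many $n$.

\begin{proposition}\label{actions}
Let $\varepsilon_0\in(0,1)$. Then some finitely generated free group $\Gamma$ acts with a spectral gap on a countable set $X$, with counting measure, in such a way that every sufficiently large finite set $F\subseteq\Gamma$ satisfies $\abs{Fx}<\varepsilon_0\abs{F}$ for some $x\in X$.
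\end{proposition}
\begin{proof}
We use the existence of expanders in the following form (see, for example, \cite{Friedman}). There is $\kappa\in(0,1]$ such that, for every large $k$, some two permutations $\pi_1,\pi_2$ of $[k]$ satisfy
\[
\abs{\pi_1A\setminus A}+\abs{\pi_2A\setminus A}\ge\kappa\abs{A}\qquad(A\subseteq[k],\ \abs{A}\le k/2)\,.
\]
Choose $r>2+2/\varepsilon_0$, and let $\Gamma$ be free on $s_1,\ldots,s_r$. For a summable function $\varphi\ge0$ on a $\Gamma$-set, and for a finite subset $A$, write
\[
\partial\varphi:=\frac12\sum_{i=1}^r\norm{s_i\cdot\varphi-\varphi}_1\qquad\text{and}\qquad\partial A:=\partial\chi_A=\sum_{i=1}^r\abs{s_iA\setminus A}\,.
\]
Then $\partial\varphi=\int_0^\infty\partial\set{\varphi>s}\dd s$.

Let $F\subseteq\Gamma$ have $n$ elements, and set $k:=\lceil2n/(r-2)\rceil$. Suppose that $n$ is so large that $k<\varepsilon_0n$ and that $\pi_1,\pi_2$ exist. Let $\Gamma$ act on $[k]$, with $s_1,s_2$ acting as $\pi_1,\pi_2$ and the other generators trivially, and fix $y\in[k]$. For each $t\in F$, choose $\bar t\in F$, depending only on $ty$, with $\bar ty=ty$. Let $H$ be the subgroup generated by the elements $\bar t^{-1}t$, $t\in F$. Then $H$ fixes $y$, and the point $x=H$ of $X_F:=\Gamma/H$ satisfies $\abs{Fx}\le k<\varepsilon_0n$.

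We \emph{claim} that $\partial A\ge\kappa\abs{A}$ for every finite $A\subseteq X_F$. Suppose first that $\abs{A}\le k/2$. Let $\varphi$ be the push-forward of $\chi_A$ under the equivariant map $tH\mapsto ty$. The support of $\varphi$ has at most $k/2$ elements, so $\partial A\ge\partial\varphi\ge\kappa\norm{\varphi}_1=\kappa\abs{A}$.

Suppose next that $\abs{A}>k/2$. The Schreier graph of $X_F$ has fundamental group $H$, which has rank at most $n$, so each of its subgraphs has first Betti number at most $n$. The subgraph induced on $A$ has $r\abs{A}-\partial A$ edges. Hence $r\abs{A}-\partial A\le\abs{A}+n$. Since $n\le(r-2)\abs{A}$, it follows that $\partial A\ge\abs{A}$, and the claim is proved.

Let $X$ be the disjoint union of all the sets $X_F$. Then $\partial\varphi\ge\kappa\norm{\varphi}_1$ for all $\varphi\ge0$ in $\ell^1(X)$. Thus \eqref{Reiter} fails for the set consisting of the identity and the generators, and the action has a spectral gap.
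\end{proof}

\section{Pseudo-amenability and its weak form}

\noindent The theorem stated in \S\ref{Introduction} is now immediate: (i) implies (ii) by Lemma \ref{gap}, with $N=G$, and Theorem \ref{optimal norms}(ii), and the converse follows from \eqref{Folner}. We shall prove the following more complete statement.

\begin{theorem}\label{characterisation}
For a locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ is amenable;
\item[\rm(ii)] $G$ satisfies {\rm(PA)};
\item[\rm(iii)] for each $\varepsilon>0$, there is at least one $n\in\naturals$ such that every set $F\subseteq G$ with exactly $n$ elements admits a compact set $C$ with $\haar(FC)<\varepsilon n\,\haar(C)$;
\item[\rm(iv)] there is $\varepsilon_0\in(0,1)$ such that, for each $\theta\in(0,1)$, every sufficiently large finite set $F\subseteq G$ admits a compact set $C$ with
\[
\haar(EC)<\varepsilon_0\abs{E}\haar(C)\qquad(E\subseteq F,\ \abs{E}\ge\theta\abs{F})\,;
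\]
\item[\rm(v)] $G\times G$ satisfies {\rm(WPA)}.
\end{itemize}
\end{theorem}

\begin{remark}
Pham's condition \eqref{hereditary} implies (iv), since $\theta\abs{F}\ge n_0$ for large $F$. Thus the theorem contains \cite[Theorem 5.1]{Pham}.
\end{remark}

For (v), we need a way to keep the $D$ classes of Corollary \ref{key for sets} apart, and we obtain it from Furstenberg's boundary theory. A \emph{boundary} of $G$ is a non-empty compact Hausdorff space with a continuous $G$-action such that the weak-$*$ closure of the orbit of any Radon probability measure contains all the point masses. A non-amenable locally compact group has a boundary with more than one point \cite[Chapter III]{Glasner}. Such a boundary carries no invariant probability measure, so all its orbits are infinite.

The next lemma is known; a sharper version for discrete groups is in \cite[\S2]{Ulam}. We include the usual separation argument.

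\begin{lemma}\label{contraction}
Let $U$ be a non-empty open subset of a boundary $Z$ of $G$, and let $\varepsilon>0$. Then there are $w_1,\ldots,w_M\in G$, not necessarily distinct, such that
\[
\abs{\set{r\in[M]\colon\ w_rz\in U}}\ge(1-\varepsilon)M\qquad(z\in Z)\,.
\]
\end{lemma}
\begin{proof}
Take a continuous function $\varphi$ with $0\le\varphi\le\chi_U$ that attains the value $1$. Suppose that the convex hull of the functions $z\mapsto\varphi(wz)$, $w\in G$, misses the open convex set $\set{\psi\in C(Z,\reals)\colon\min\psi>1-\varepsilon}$. A separating functional is bounded below on the latter set, and so is positive. This yields a probability measure $\lambda$ with $\int\varphi(wz)\dd\lambda(z)\le1-\varepsilon$ for all $w\in G$, contrary to the definition of a boundary. Thus some convex combination exceeds $1-\varepsilon$ everywhere. We may take its coefficients to be rational, and then clear the denominators.
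\end{proof}

\begin{theorem}\label{extensions}
Let $N$ be a closed normal subgroup of a locally compact group $G$, and suppose that neither $N$ nor $G/N$ is amenable. Then, for every $\varepsilon_0\in(0,1)$, there are arbitrarily large finite sets $F\subseteq G$ such that
\[
\haar(FC)\ge\varepsilon_0\abs{F}\haar(C)\qquad(C\subseteq G\ \text{compact})\,.
\]
That is, $G$ does not satisfy {\rm(WPA)}.
\end{theorem}
\begin{proof}
Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)^2\ge\varepsilon_0$. By Lemma \ref{gap}, Corollary \ref{key for sets} applies to the action of $N$ on $G$; let $D$ be the number that it provides.

Let $Z$ be a non-trivial boundary of $G/N$, regarded as a boundary of $G$, and fix $z_0\in Z$. The orbit of $z_0$ is infinite, so there are $v_1,\ldots,v_D\in G$ and an open neighbourhood $U$ of $z_0$ such that $v_1U,\ldots,v_DU$ are pairwise disjoint. Consider the open set
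\[
V:=\set{x\in G\colon\ xz_0\in U}.
\]
Then $v_1V,\ldots,v_DV$ are pairwise disjoint, and $NV=V$ because $N$ acts trivially on $Z$.

Now take $w_1,\ldots,w_M$ from Lemma \ref{contraction}. For this $M$ and any large $n$, take $t_{r,i}\in N$ and $I_1,\ldots,I_D$ from Corollary \ref{key for sets}; this is where we use that $D$ is independent of $M$. Set
\[
F:=\set{v_j\,t_{r,i}\,w_r\colon\ j\in[D],\ (r,i)\in I_j},
\]
so that $\abs{F}\le Mn$.

Let $C\subseteq G$ be compact, and set $C_r:=w_rC\cap V$. Then
\[
\sum_{r=1}^M\haar(C_r)=\int_C\abs{\set{r\colon w_rxz_0\in U}}\dd\haar(x)\ge(1-\varepsilon)M\,\haar(C)\,.
\]
Each set $A_j:=\bigcup_{(r,i)\in I_j}t_{r,i}C_r$ lies in $V$. Hence the sets $v_jA_j$ are pairwise disjoint subsets of $FC$, and
\[
\haar(FC)\ge\sum_{j=1}^D\haar(A_j)\ge(1-\varepsilon)\,n\sum_{r=1}^M\haar(C_r)\ge\varepsilon_0Mn\,\haar(C)\,.
\]
This proves the stated inequality. It also shows that $\abs{F}\ge\varepsilon_0Mn$, which is as large as we please.
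\end{proof}

\begin{proof}[Proof of Theorem \ref{characterisation}]
If $G$ is amenable, then so is $G\times G$, and \eqref{Folner} gives (ii), (iv) and (v). Clearly (ii) implies (iii). Suppose now that $G$ is not amenable. Then (iii) fails by Lemma \ref{gap} and Theorem \ref{optimal norms}(ii), and (v) fails by Theorem \ref{extensions}.

It remains to rule out (iv). Assume that it holds with the constant $\varepsilon_0$, and set $\varepsilon:=(1-\varepsilon_0)/3$. Take $D$ from Corollary \ref{key for sets}, and set $\theta:=\varepsilon/D$. For $M=1$ and large $n$, the sets $F_j:=\set{t_{1,i}\colon(1,i)\in I_j}$ satisfy $\sum_j\abs{F_j}\le n$ and
\begin{equation}\label{classes}
\sum_{j=1}^D\haar(F_jC)\ge(1-\varepsilon)\,n\,\haar(C)\qquad(C\subseteq G\ \text{compact})\,.
\end{equation}
Their union $F$ therefore has between $(1-\varepsilon)n/D$ and $n$ elements. So, if $n$ is large enough, (iv) provides a compact set $C$ for $F$ and $\theta$, and necessarily $\haar(C)>0$. Whether or not $\abs{F_j}\ge\theta\abs{F}$, we have $\haar(F_jC)\le(\varepsilon_0\abs{F_j}+\theta n)\haar(C)$. Summing over $j$ and comparing with \eqref{classes}, we obtain $1-\varepsilon\le\varepsilon_0+\varepsilon$, a contradiction.
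\end{proof}

It was left open in \cite{Pham} whether the non-amenable groups without free subgroups of Ol'shanskii \cite{O} and of Monod \cite{Monod} are pseudo-amenable. By Theorem \ref{characterisation}, they are not. For the latter groups, more is true.

\begin{example}
Let $H$ be a subgroup of a discrete group $G$, and let $F\subseteq H$. If $\abs{FC}\ge\varepsilon_0\abs{F}\abs{C}$ for all finite $C\subseteq H$, then the same holds for all finite $C\subseteq G$, as we see by splitting $C$ along the right cosets of $H$. So $G$ fails (WPA) as soon as one of its subgroups is as in Theorem \ref{extensions}.
\begin{enumerate}
\item[(i)] The free group of rank $4$ is such an extension. This recovers \cite[Proposition 5.9]{Pham}, which says that discrete groups with a non-abelian free subgroup fail (WPA).
\item[(ii)] Let $H(A)$ be Monod's group of piecewise projective homeomorphisms of $\reals$ associated with a unital subring $A\ne\mathbb Z$ of $\reals$. By \cite{Monod}, it is non-amenable and the elements of its second derived subgroup have bounded support. Hence it has a finitely generated non-amenable subgroup $\Delta$ that is supported in a bounded interval. Conjugating $\Delta$ by a large integer translation, we find a copy of $\Delta\times\Delta$ in $H(A)$. Thus $H(A)$ fails (WPA).
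\end{enumerate}
\end{example}

What remains of Pham's question is the following. By Theorem \ref{characterisation}, it is equivalent to asking whether (WPA) passes from $G$ to $G\times G$. By Proposition \ref{actions}, a positive answer would have to use more about the action of $G$ on itself than its spectral gap.

\begin{problem}
Let $G$ be a non-amenable locally compact group such that $N$ or $G/N$ is amenable for each closed normal subgroup $N$. Must $G$ fail (WPA)?
\end{problem}

Our proof of Theorem \ref{optimal norms}(i) needs $\gamma>0$, and so it leaves one index undecided.

\begin{problem}
Does every non-amenable locally compact group contain arbitrarily large finite sets $F$ with $\norm{\chi_F}_{2\to2}=O(\abs{F}^{1/2})$?
\end{problem}

\end{document}
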